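\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Ncal}{\mathscr{N}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Vcal}{\mathscr{V}}
\newcommand{\Xcal}{\mathscr{X}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
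\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Honda's rank bound]{Honda's rank bound and moving branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda conjectured that the rank of an abelian variety grows at most linearly with the degree of a field extension. We prove this bound for every abelian variety over the function field of a complex curve, for all extensions without intermediate fields outside loci of arbitrarily small relative dimension. It follows from a sharp inequality between the rank, the degree, the genus and the number of moduli of an extension. Over $\Q(t)$ we deduce a power-saving bound for the number of exceptions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A conjecture made by Honda in 1960 \cite[p.~98]{Honda} predicts that Mordell--Weil ranks grow at most linearly in field extensions.

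\begin{conjecture}[Honda]\label{ConjHonda}
For each abelian variety $A$ over a number field $K$ there is a constant $c(A)$ such that $\rank A(L)\le c(A)\cdot[L:K]$ for all finite extensions $L$ of $K$.
\end{conjecture}

The case $[L:K]=2$ already says that the quadratic twists of $A$ have bounded rank. Pasten \cite{Pasten} derived the conjecture for elliptic curves from a conjecture of Lang on error terms in Diophantine approximation.

The same question makes sense over the function field of a curve. In positive characteristic the answer is negative \cite{ShTa}. In characteristic zero it is open, and Pasten notes that his argument does not transfer, since it needs an Archimedean place. The general bound available there, due to Ogg and Shafarevich, is linear in the degree of the discriminant of $L/K$. The difficulty is to remove this dependence.

We show unconditionally that it can be removed as soon as a positive proportion of the branch points are free to move. Let $K$ be the function field of a complex curve and let $A\ne 0$ be any abelian variety over $K$. For an extension $L/K$ of degree $n$, let $g_L$ be its genus and $b_L$ the degree of its discriminant. Let $m_L$ be its \emph{number of moduli}, that is, the transcendence degree of its branch points over a field of definition of $A$. Finally, let $r_L$ be the part of the rank of $A(L)$ that does not come from proper subfields. Precise definitions are given in Section \ref{SecSetting}. Our main result, Theorem \ref{ThmMain}, is the inequality
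\begin{equation}\label{EqIntro}
(m_L-cn)\cdot r_L\le \kappa\cdot n\cdot g_L .
\end{equation}
Here $c$ depends only on $A$, and $\kappa\le 2\dim A$ is an explicit number determined by the endomorphisms of $A$. The coefficient $\kappa$ cannot be lowered by any absolute factor, and no smaller order of growth in $n$ is possible.

For extensions without intermediate fields, such as those of prime degree or with monodromy group $S_n$, Corollary \ref{CoroHonda} gives
$$
\rk A(L)\le \frac{c_1(A)}{\epsilon}\cdot [L:K]\qquad\mbox{whenever } m_L\ge \epsilon\, b_L \mbox{ and } 0<\epsilon\le 1.
$$
Covers with $b$ simple branch points depend on $b$ parameters, and those violating this bound lie in countably many families with fewer than $\epsilon b$ parameters. This holds for all $n$ and $b$ at once.

The result has an arithmetic counterpart, Theorem \ref{ThmCount}. Let $A$ be an abelian variety over $\Q(t)$ and let $n\ge 3$. Consider the polynomials $F\in\Z[t,x]$ of bidegree $(e,n)$, with coefficients bounded by $H$, that define a smooth simply branched cover of the $t$-line. Their number has order $H^{(e+1)(n+1)}$. For all but $O(H^{2\epsilon en+4})$ of them, the rank of $A$ over $\Q(t)[x]/(F)$ is at most $c_2(A)\,n/\epsilon$.

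We do not prove Conjecture \ref{ConjHonda}, nor its full analogue over function fields: \eqref{EqIntro} says nothing about extensions with $m_L\le cn$.

The proof regards $r$ points of $A(L)$ as a section of the $n$-th symmetric power of $A^r$. In Section \ref{SecTraces} we show that, in a family of such sections, fixing the value at a point imposes only $O(n)$ conditions, \emph{however large $r$ is}. This uses traces of differential forms in the manner of Mumford \cite{Mumford}, and a weighted version of a theorem of Voisin \cite{Voisin}. In Section \ref{SecMain} we fix about $m_L/n$ values and apply Mori's bend-and-break. Each rational curve that breaks off still carries all $r$ points, and so uses up at least $r/\kappa$ of the genus of $L$. The counting argument of Section \ref{SecCount} adapts a method of Ellenberg, Lawrence and Venkatesh \cite{ELV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
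\section{Ranks over complex function fields}\label{SecSetting}

Let $B$ be a smooth projective connected complex curve of genus $g_B$, let $K=\C(B)$, and let $A\neq 0$ be an abelian variety over $K$. We fix models of $B$ and $A$ over a countable algebraically closed field $k\subseteq\C$. Let $\Acal\to B^\circ$ be the abelian scheme extending $A$ over the open set of good reduction. If $t\in B(\C)\smallsetminus B(k)$, then $t\in B^\circ$, and $\Acal_t$ is a base change of the geometric generic fibre of the model over $k$.

For a finite extension $L/K$ of degree $n$, let $X\to B$ be the corresponding cover of smooth projective curves. Its genus $g_L$ and the degree $b_L$ of its branch divisor are related by
$$
2g_L-2=n(2g_B-2)+b_L .
$$
We let $m_L$ be the transcendence degree over $k$ of the field generated by the branch points, so that $0\le m_L\le b_L$. Equivalently, $m_L$ is the dimension of the smallest $k$-subvariety of $\Sym^{b_L}B$ containing the branch divisor. A very general member of an $m$-dimensional family of pairwise non-isomorphic covers has $m_L\ge m$.

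The points of $A(L)$ coming from the $L/\C$-trace of $A$ are called \emph{constant}. By the Lang--N\'eron theorem, $A(L)$ is finitely generated modulo constant points. For a subgroup $M\subseteq A(L)$ we write $\rk M$ for its rank modulo constant points. The Grothendieck--Ogg--Shafarevich formula \cite{Raynaud} gives
\begin{equation}\label{EqOS}
\rk A(L)\le 2\dim A\cdot\bigl(2g_L+n\cdot\#(B\smallsetminus B^\circ)\bigr)\ll_A b_L+n .
\end{equation}

A point $Q\in A(L)$ is \emph{new} if $\Tr_{L/L_0}Q=0$ for every field $L_0$ with $K\subseteq L_0\subsetneq L$. We put
$$
r_L=\rk\{Q\in A(L): Q\mbox{ is new}\}.
$$
If $L/K$ has no intermediate fields, then $nQ-\Tr_{L/K}Q$ is new for every $Q\in A(L)$. In that case
\begin{equation}\label{EqOldNew}
\rk A(L)\le \rk A(K)+r_L .
\end{equation}

Letting $A'$ run over the simple factors of $A_{\overline K}$, we define
$$
\kappa=\kappa(A)=\max_{A'}\frac{\rank\Hom(A',A_{\overline K})}{\dim A'} .
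$$
Thus $\kappa=1/\dim A$ if $\End A_{\overline K}=\Z$. Since $\rank\End A'\le 2\dim A'$ in characteristic zero, we have $\kappa\le 2$ if $A$ is geometrically simple, and $\kappa\le 2\dim A$ in general. For every complex abelian variety $J$ and every $t\notin B(k)$,
\begin{equation}\label{EqKappa}
\rank\Hom(J,\Acal_t)\le\kappa\dim J .
\end{equation}

Loci of large rank have been studied mostly for elliptic surfaces over $\Pro^1$. Those of height $d\ge 2$ have $10d-2$ moduli. Cox \cite{Cox} showed that positive rank costs $d-1$ of them, and Kloosterman \cite{KloNL} showed that rank $r$ costs at least $r$ when the $j$-invariant is non-constant. These results, obtained by infinitesimal methods, do not force the proportion of surviving moduli to tend to zero as the rank grows. For constant $A$, $B=\Pro^1$ and $n=2$, a bound of the shape \eqref{EqIntro} follows from Pirola's theorem \cite{Pirola} that hyperelliptic curves in an abelian variety move only by translation. We know of no earlier bound of this shape for $n\ge 3$.

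We end this section by fixing an auxiliary extension. Let $K'=\C(B')$ be a finite Galois extension of $K$, defined over $k$, with the following properties: $A_{K'}$ has semistable reduction, and it is isogenous to a product of geometrically simple factors, each of which is constant or non-isotrivial. Let $G\to B'$ be the identity component of the N\'eron model of $A_{K'}$. Its formation commutes with further base change \cite[\S 7.4]{BLR}. We use two standard facts about the Hodge bundle $\Lie(G/B')^\vee$, which apply equally to each simple factor. It is nef \cite{GriffithsIII,Bost}, and it has positive degree unless the abelian variety is isotrivial \cite[Ch.~V, \S 2]{FC}.

\begin{lemma}\label{LemmaNew}
Let $Q\in A(L)$ be new.
\begin{itemize}
\item[(i)] If $Q$ is not torsion, then $K(Q)=L$.
\item[(ii)] If $L\not\subseteq K'$, then $\Tr_{\tau(L)K'/K'}\tau(Q)=0$ for every $K$-embedding $\tau:L\to\overline K$.
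\end{itemize}
\end{lemma}
\begin{proof}
If $K(Q)\ne L$ then $[L:K(Q)]\,Q=\Tr_{L/K(Q)}Q=0$, which gives (i). Since $K'/K$ is Galois, the fields $\tau(L)$ and $K'$ are linearly disjoint over their intersection, and this intersection is a proper subfield of $\tau(L)$. The trace in (ii) is therefore the trace of $\tau(Q)$ to that subfield, which is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Traces and zero-cycles}\label{SecTraces}

We begin with linear algebra. All vector spaces are complex and of finite dimension. Voisin's bound for rational equivalence orbits on abelian varieties \cite{Voisin} rests on the case of the next lemma in which all weights but one are equal to $1$. We need arbitrary weights, and cancellation among them is the reason for the partition in the statement.

\begin{lemma}\label{LemmaBlocks}
Let $N\ge2$, let $\phi_1,\ldots,\phi_N:W\to V$ be linear maps, and let $c_1,\ldots,c_N\in\C$ satisfy
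$$
\sum_{i=1}^N c_i\wedge^p\phi_i=0\qquad\mbox{for all }p\ge 0 .
$$
Then there are a subspace $W'\subseteq W$ of codimension at most $N-2$ and a partition of $\{1,\ldots,N\}$ with the following property. For each block $I$, we have $\sum_{i\in I}c_i=0$ and the maps $\phi_i$ with $i\in I$ agree on $W'$.
\end{lemma}
\begin{proof}
Start with $W'=W$ and the partition into singletons. We shrink $W'$ and merge blocks, always keeping the maps in each block equal on $W'$. The weight of a block $I$ is $\sum_{i\in I}c_i$.

Suppose that some block has non-zero weight. Let $I_0,\ldots,I_q$ be all such blocks, with weights $a_0,\ldots,a_q$ and maps $\psi_0,\ldots,\psi_q:W'\to V$. Then $\sum_h a_h\wedge^p\psi_h=0$ for all $p$, and the case $p=0$ shows that $q\ge 1$. Given $\lambda_1,\ldots,\lambda_q\in V^\vee$ and a linear map $\psi:W'\to V$, put
$$
D(\psi)=(\lambda_1\psi-\lambda_1\psi_1)\wedge\cdots\wedge(\lambda_q\psi-\lambda_q\psi_q)\in\wedge^q(W')^\vee .
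$$
On expanding the product, we see that $D(\psi)$ is a linear function of $(\wedge^p\psi)_{p\ge0}$. Hence $\sum_h a_hD(\psi_h)=0$. Since $D(\psi_h)=0$ for $h\ge 1$, it follows that $D(\psi_0)=0$.

Let $U_h\subseteq (W')^\vee$ be the image of the transpose of $\psi_0-\psi_h$. We have shown that there is no linearly independent system $u_1\in U_1,\ldots,u_q\in U_q$. By Rado's theorem \cite{Rado}, some non-empty $J\subseteq\{1,\ldots,q\}$ satisfies
$$
\dim\sum_{h\in J}U_h\le \#J-1 .
$$
Replace $W'$ by the annihilator of this sum, and merge $I_0$ with the blocks $I_h$ for $h\in J$. The number of blocks drops by $\#J$, while the codimension of $W'$ grows by at most $\#J-1$.

The process stops when every block has weight zero. The number of blocks drops by at most $N-1$ in total, so the final codimension is at most $N-2$.
\end{proof}

\begin{lemma}\label{LemmaRank}
Let $N\ge 2$, let $\phi_1,\ldots,\phi_N:W\to V$ be linear maps, let $v_1,\ldots,v_N\in V$, and let $V_0\subseteq V$ be a subspace. Assume that:
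\begin{itemize}
\item[(a)] $\sum_i v_i\wedge\phi_i(w_1)\wedge\cdots\wedge\phi_i(w_p)\in\wedge^{p+1}V_0$ for all $p\ge0$ and all $w_1,\ldots,w_p\in W$;
\item[(b)] if $I\subseteq\{1,\ldots,N\}$ and $\sum_{i\in I}v_i\in V_0$, then $\sum_{i\in I}\phi_i=0$.
\end{itemize}
Then the map $(\phi_1,\ldots,\phi_N):W\to V^N$ has rank at most $2N$.
\end{lemma}
\begin{proof}
Choose $\lambda\in V^\vee$ that vanishes on $V_0$, but not on any of the finitely many sums $\sum_{i\in I}v_i$ lying outside $V_0$. Put $c_i=\lambda(v_i)$ and $W_1=\bigcap_i\ker(\lambda\phi_i)$. Contracting (a) with $\lambda$ gives $\sum_ic_i\wedge^p\phi_i=0$ on $W_1$ for all $p\ge 0$. Lemma \ref{LemmaBlocks} provides a partition and a subspace $W'\subseteq W_1$, whose codimension in $W$ is at most $2N$.

For each block $I$ we have $\sum_{i\in I}c_i=0$, so $\sum_{i\in I}v_i\in V_0$, and (b) gives $\sum_{i\in I}\phi_i=0$. The terms of this sum agree on $W'$. Thus every $\phi_i$ vanishes on $W'$.
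\end{proof}

We now set up the family to which these lemmas apply. Let $L\not\subseteq K'$ be an extension of $K$ of degree $n$, and let $P=(P_1,\ldots,P_r)$ be a tuple of $\Z$-linearly independent new points of $A(L)$, with $r\ge 1$. Let $X'$ be the normalization of $X\times_BB'$. After replacing $P$ by a multiple, we may assume that it extends to a $B'$-morphism $X'\to G^r$. Let $Z\to B$ be a projective variety, defined over $k$, whose part above $B^\circ$ is the relative symmetric power $\Sym^n(\Acal^r/B^\circ)$.

All these data are defined over a finitely generated extension of $k$. Spreading them out gives a smooth irreducible variety $S$, a point $s_0\in S(\C)$ that is generic over $k$, and a finite map $\pi:\Xcal\to S\times B$ of degree $n$. Both $S$ and $\pi$ are defined over $k$, and the fibre of $\pi$ at $s_0$ is $X\to B$. Using Lemma \ref{LemmaNew} and shrinking $S$, we arrange the following.
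\begin{itemize}
\item[(F1)] The family $\Xcal\to S$ is smooth, with connected fibres $X_s$ of genus $g_L$. The normalization $\Xcal'$ of $\Xcal\times_BB'$ is also smooth over $S$, with fibres $X'_s$.
\item[(F2)] The tuple $P$ extends to morphisms $\pi^{-1}(S\times B^\circ)\to\Acal^r$ and $\Xcal'\to G^r$. For every $s$, it maps $X_s$ birationally onto its image, and its trace from each connected component of $X'_s$ to $B'$ is zero.
\item[(F3)] The map sending $(s,t)$ to the zero-cycle $P_*\pi^{*}(s,t)$ extends to a morphism $f:S\times B\to Z$.
\end{itemize}

Suppose that $t\in B^\circ$ is not a branch point of $X_s\to B$. Near $(s,t)$, the $n$ sheets of $\pi$ give holomorphic maps $P^{(1)},\ldots,P^{(n)}$ to $\Acal^r$. Differentiating along $S$ and translating to the origin, we obtain linear maps
$$
\phi_i=\partial_sP^{(i)}(s,t):\ T_sS\longrightarrow \Lie(\Acal_t)^r\qquad(1\le i\le n).
$$
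Let $T\subseteq S$ be an irreducible subvariety containing $s$. Then the dimension of $f(T\times\{t\})$ is the rank of $(\phi_1,\ldots,\phi_n)$ on the tangent space to $T$ at a general point. We write $\Vcal=\Lie(G/B')^{\oplus r}$.

\begin{lemma}\label{LemmaTrace}
Let $s\in S$, $p\ge 1$ and $\xi_1,\ldots,\xi_p\in T_sS$. As $t$ varies, the sum
$$
\sigma(\xi_1,\ldots,\xi_p)=\sum_{i=1}^n\phi_i(\xi_1)\wedge\cdots\wedge\phi_i(\xi_p)
$$
extends to a regular section of $\wedge^p\Vcal$ on the whole of $B'$.
\end{lemma}
\begin{proof}
Let $z$ be a local coordinate on $B'$ and $\alpha$ a local section of $\wedge^p\Vcal^\vee$. We view $\alpha$ as an invariant relative $p$-form on $G^r$, so that $dz\wedge\alpha$ is a well-defined holomorphic $(p+1)$-form on the total space. Pull it back to $\Xcal'$ by $P$ and take its trace to $S\times B'$. The trace of a holomorphic form under a finite surjective map of smooth varieties is holomorphic \cite{GriffithsAbel}. Away from the branch points, the value of this trace on $(\partial_z,\xi_1,\ldots,\xi_p)$ is $\alpha(\sigma(\xi_1,\ldots,\xi_p))$. Hence this function has no poles.
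\end{proof}

The essential feature of the next bounds is that they do not involve $r$.

\begin{proposition}\label{PropCost}
There is a number $c_0>0$, depending only on $A$, for which the following holds.
\begin{itemize}
\item[(i)] If $t\notin B(k)$, then $\dim f(S\times\{t\})\le c_0n$.
\item[(ii)] Let $T\subseteq S$ be an irreducible subvariety through $s_0$, and let $t_0,t\in B^\circ$ be points over which $X\to B$ is unramified. If $f$ is constant on $T\times\{t_0\}$, then $\dim f(T\times\{t\})\le n-1$.
\end{itemize}
\end{proposition}
\begin{proof}
We prove (ii) first. Let $s\in T$ be general and let $\xi_1,\ldots,\xi_p\in T_sT$. Every $\phi_i(\xi_h)$ vanishes at $t_0$, so the section $\sigma(\xi_1,\ldots,\xi_p)$ has a zero. The dual of $\wedge^p\Vcal$ is nef, so $\wedge^p\Vcal$ has no line subbundle of positive degree. The section therefore vanishes identically.

At the point $t$ we thus have $\sum_i\wedge^p\phi_i=0$ on $T_sT$ for all $p\ge1$. Apply Lemma \ref{LemmaBlocks} to $\phi_1,\ldots,\phi_n$ with weight $1$, together with the zero map with weight $-n$. The only possible partition has a single block. Hence all the $\phi_i$ vanish on a subspace of codimension at most $n-1$, which proves (ii).

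For (i), note that isogenies induce isomorphisms of Lie algebras. So it suffices to bound the rank of $(\phi_1,\ldots,\phi_n)$, at a general $s$, after projecting $P$ to each simple factor of $A_{K'}$. We keep the same notation for the projected data, and we choose a point of $B'$ above $t$.

\emph{A non-isotrivial factor.} The Harder--Narasimhan slopes of $\Lie(G/B')$ are at most $0$, and their mean is negative. Let $\Lie_0$ be the step of slope $0$ in the filtration, or the zero subbundle if there is no such step. It is a proper subbundle. Put $\Vcal_0=\Lie_0^{\oplus r}$. Tensor products of semistable bundles are semistable in characteristic zero, so all slopes of $\wedge^p\Vcal/\wedge^p\Vcal_0$ are negative. Thus every global section of $\wedge^p\Vcal$ lies in $\wedge^p\Vcal_0$.

Let $V_0\subseteq V$ be the fibres of $\Vcal_0\subseteq\Vcal$ at the chosen point, and let $W=T_sS$. Put $v_i=\phi_i(\xi)$ for a general $\xi\in W$. By Lemma \ref{LemmaTrace}, condition (a) of Lemma \ref{LemmaRank} holds.

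To check (b), suppose that $\sum_{i\in I}v_i\in V_0$. There are only finitely many subsets $I$, and both $\xi$ and $s$ are general. Hence $\sum_{i\in I}\phi_i$ takes values in $V_0$ at every point near $s$. This sum is the differential of
$$
P_I=\sum_{i\in I}P^{(i)}(\,\cdot\,,t),
$$
which is a branch of a morphism $\widetilde S\to\Acal_t^r$, for an irreducible variety $\widetilde S$ \'etale over $S$. Choose a non-zero invariant $1$-form on $\Acal_t$ that vanishes on the fibre of $\Lie_0$. Each coordinate $\widetilde S\to\Acal_t$ pulls it back to zero. The form then vanishes on the abelian subvariety generated by differences of points in the image. Since $\Acal_t$ is simple, that subvariety is zero. So $P_I$ is constant and (b) holds. By Lemma \ref{LemmaRank}, the rank is at most $2n$.

\emph{A constant factor $A_0$.} Fix a map $B'\to\Pro^1$ defined over $k$, of degree $d$, and let $u$ be a coordinate on $\Pro^1$. Near a general point $(s,u)$, the $N=dn$ sheets of $\Xcal'\to S\times\Pro^1$ give holomorphic maps $Q^{(1)},\ldots,Q^{(N)}$ to $A_0^r$. Put
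$$
\phi'_i=\partial_sQ^{(i)},\qquad v_i=\partial_uQ^{(i)},\qquad V_0=0 .
$$
The trace of the pull-back of a holomorphic $(p+1)$-form on $A_0^r$ is a holomorphic form on $S\times\Pro^1$. Its contraction with $p$ vectors of $T_sS$ is a holomorphic $1$-form on $\{s\}\times\Pro^1$, hence zero. This is condition (a) for the maps $\phi_i'$.

Suppose that $\sum_{i\in I}v_i=0$. Since $(s,u)$ is general, the same holds nearby, so $Q_I=\sum_{i\in I}Q^{(i)}$ does not depend on $u$. Let $\Gamma$ be the monodromy group of $X'_s\to\Pro^1$. Analytic continuation in $u$ gives $Q_{\gamma I}=Q_I$ for all $\gamma\in\Gamma$. Therefore $\#\Gamma\cdot Q_I=\sum_\gamma Q_{\gamma I}$ is an integer combination of the sums $Q_O$, where $O$ runs over the orbits of $\Gamma$. These sums are the traces to $\Pro^1$ from the connected components of $X'_s$, and they vanish by (F2). So $Q_I$ takes values in a finite group, and its derivative $\sum_{i\in I}\phi'_i$ is zero. This is (b).

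By Lemma \ref{LemmaRank}, $(\phi'_1,\ldots,\phi'_N)$ has rank at most $2dn$ at a general point, and hence wherever it is defined. The maps $\phi_1,\ldots,\phi_n$ are among the $\phi'_i$. Summing over the simple factors, we obtain (i) with $c_0=2d\dim A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branch points and ranks}\label{SecMain}

We need a form of bend-and-break \cite{Mori,MiMo} that produces many rational curves in a single degeneration. The observation that each such curve costs just one further parameter is due to Jovanovic, Lehmann and Riedl \cite{JLR}. We include a proof of the version that we use.

\begin{lemma}\label{LemmaBreak}
Let $Z\subseteq\Pro^M$ be a projective variety, $T$ an irreducible variety with $\dim T\ge j\ge1$, and $t_1,\ldots,t_j\in B$ distinct points. Let $f:T\times B\to Z$ be a morphism such that $s\mapsto f_s=f(s,\cdot)$ is finite-to-one. Assume that the isomorphism class of $f_s^*\Ocal(1)$ and the points $p_i=f_s(t_i)$ do not depend on $s$.

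Then there are a smooth pointed curve $(\Delta,0)$, a morphism $\Delta\smallsetminus\{0\}\to T$, and a sequence of point blow-ups $Y\to\Delta\times B$ above $\{0\}\times B$, such that $f$ induces a morphism $Y\to Z$ with the following property. For each $i$, there is an exceptional curve $R_i\simeq\Pro^1$ above $(0,t_i)$ whose image in $Z$ is a curve through $p_i$.
\end{lemma}
\begin{proof}
Put $\Ncal=f_s^*\Ocal(1)$. Each $f_s$ is given by a tuple $F=(F_0,\ldots,F_M)$ of sections of $\Ncal$, unique up to a scalar. This defines a morphism $T\to\Pro(H^0(B,\Ncal)^{M+1})$, and the closure $\overline T$ of its image has dimension at least $j$.

On $\overline T$ the vector $F(t_i)$ lies on the line corresponding to $p_i$. So the condition $F(t_i)=0$ is cut out on $\overline T$ by a single hyperplane. These $j$ hyperplanes meet in $\overline T$, at a point $F^0$ vanishing at all the $t_i$.

Take a curve in $\overline T$ through $F^0$ whose general point is in the image of $T$. After a finite base change it lifts to $T$, and this gives $\Delta$. Shrinking $\Delta$, we get a rational map $\Delta\times B\dashrightarrow Z$ defined by sections whose common zeros are the finitely many points $(0,t)$ with $F^0(t)=0$. In particular, the map is not regular at any $(0,t_i)$. Let $Y$ be a resolution by point blow-ups.

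The fibre of $Y$ above $(0,t_i)$ is connected. It is not contracted to a point of $Z$, since otherwise the rational map would be regular at $(0,t_i)$. It meets the strict transform of $\Delta\times\{t_i\}$, which maps to $p_i$. Its image is therefore a connected curve through $p_i$, and one of its components has the required property.
\end{proof}

We can now prove the main result. The Jacobian of a disconnected curve means the product of the Jacobians of its components.

\begin{theorem}\label{ThmMain}
Let $A\ne0$ be an abelian variety over $K=\C(B)$. There is a number $c=c(A)>0$ such that every finite extension $L/K$, of degree $n$, satisfies
$$
(m_L-cn)\cdot r_L\le\kappa(A)\cdot n\cdot g_L .
$$
Moreover, if $m_L\ge cn$, then there are a point $t\notin B(k)$ and a smooth projective curve $C$, possibly disconnected, with a finite map $C\to\Pro^1$ of degree $n$, such that $\rank\Hom(\Jac C,\Acal_t)\ge r_L$.
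\end{theorem}
\begin{proof}
Take $c=c_0+g_B+1$, and write $m=m_L$ and $r=r_L$. We may assume that $m\ge cn$ and $r\ge1$. Then $L\not\subseteq K'$, because the branch points of $K'/K$ are defined over $k$. Choose independent new points $P_1,\ldots,P_r$, and let $S$, $s_0$ and $f:S\times B\to Z\subseteq\Pro^M$ be as in Section \ref{SecTraces}. Put
$$
j=\left\lfloor\frac{m-c_0n-g_B}{n}\right\rfloor .
$$
Then $j\ge1$ and $jn\ge m-cn$. For the inequality, it suffices to prove
\begin{equation}\label{EqClaim}
j\cdot r\le\kappa\, g_L .
\end{equation}

\emph{Choice of points.} For $a\in\Z^r$, let $[a]:\Acal^r\to\Acal$ be the corresponding linear combination. If $a\ne0$, then $[a]P$ is new and not torsion. By Lemma \ref{LemmaNew}(i), it takes $n$ distinct values on all but finitely many fibres of $X\to B$. As $\Z^r$ and $B(k)$ are countable, we can choose distinct points $t_0,\ldots,t_j\notin B(k)$ such that the cycles $p_i=f(s_0,t_i)$ have the following property:
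\begin{equation}\label{EqSeparate}
p_i\mbox{ consists of $n$ distinct points, on which $[a]$ is injective for every }a\ne0 .
\end{equation}
In particular, $X\to B$ is unramified over these points.

\emph{Degeneration.} Sending $s$ to the branch divisor of $X_s\to B$ gives a map $S\to\Sym^{b_L}B$ whose differential has rank $m$ at $s_0$. Choose an irreducible locally closed $S_0\subseteq S$ through $s_0$, of dimension $m$, on which this map has finite fibres. By (F2), $X_s$ is the normalization of the curve swept out by the cycles $f_s(t)$. Hence $f_s$ determines the branch divisor, and $s\mapsto f_s$ is finite-to-one on $S_0$.

Let $S_1$ be an irreducible component through $s_0$ of the locus in $S_0$ where $f_s(t_0)=p_0$ and $f_s^*\Ocal(1)\simeq f_{s_0}^*\Ocal(1)$. The Picard variety of $B$ has dimension $g_B$, so Proposition \ref{PropCost}(i) gives
$$
\dim S_1\ge m-c_0n-g_B\ge jn .
$$
Let $T$ be an irreducible component through $s_0$ of the locus in $S_1$ where $f_s(t_i)=p_i$ for $1\le i\le j$. Proposition \ref{PropCost}(ii), applied to $S_1$, gives
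$$
\dim T\ge jn-j(n-1)=j .
$$
Lemma \ref{LemmaBreak} now provides a surface $Y\to\Delta$, a morphism $Y\to Z$, and pairwise disjoint rational curves $R_1,\ldots,R_j$ in the special fibre $Y_0$. Each $R_i$ maps non-constantly to $\Sym^n(\Acal_{t_i}^r)$, and some point $q_i\in R_i$ maps to $p_i$.

\emph{Each $R_i$ carries the full rank.} Let $Y^*\subseteq Y$ be the open set of points lying above $B^\circ$ whose image is a cycle of $n$ distinct points. These points form a finite \'etale cover $\widetilde Y\to Y^*$ of degree $n$, with a morphism $\widetilde Y\to\Acal^r$. We have $q_i\in Y^*$ by \eqref{EqSeparate}. Let $C_i$ be the smooth compactification of the part of $\widetilde Y$ above $R_i\cap Y^*$. It is a cover of $R_i$ of degree $n$, unramified over $q_i$, and it comes with a morphism $h_i:C_i\to\Acal_{t_i}^r$.

We claim that the homomorphism
$$
\Z^r\longrightarrow\Hom(\Jac C_i,\Acal_{t_i}),\qquad a\longmapsto([a]\circ h_i)_*,
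$$
is injective. Suppose that $a\ne0$ is in the kernel, so that $[a]\circ h_i$ is constant on each component of $C_i$. By \eqref{EqSeparate}, it takes $n$ distinct values above $q_i$. So every component has degree one over $R_i$, and is rational. A map from $\Pro^1$ to an abelian variety is constant, hence $h_i$ is locally constant. Then $R_i\to Z$ is constant, a contradiction.

This proves the claim, and with it the last assertion of the theorem. By \eqref{EqKappa} we also get
\begin{equation}\label{EqEach}
r\le\kappa\dim\Jac C_i\qquad(1\le i\le j).
\end{equation}

\emph{The genera add up.} Remove from $R_i$ small open discs around the points that lie outside $Y^*$ or on another component of $Y_0$. Call the remaining compact surface $\Sigma_i$. Choose pairwise disjoint normal disc bundles $N_i\to\Sigma_i$ inside $Y^*$. For $\delta\in\Delta\smallsetminus\{0\}$ close to $0$, the projection $Y_\delta\cap N_i\to\Sigma_i$ is a finite covering, whose degree is the multiplicity of $R_i$ in $Y_0$. Over $N_i$, the covering $\widetilde Y$ is the pull-back of its restriction to $\Sigma_i$.

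The part of $\widetilde Y$ above $Y_\delta$ is an open subset of one of the curves $X_s$. This curve of genus $g_L$ therefore contains $j$ disjoint compact subsurfaces, the $i$-th of which is a finite covering of $C_i$ with some discs removed. Passing to a finite covering does not decrease the sum of the genera of the components. Hence
$$
\sum_{i=1}^j\dim\Jac C_i\le g_L .
$$
Together with \eqref{EqEach}, this proves \eqref{EqClaim}.
\end{proof}

\begin{corollary}\label{CoroHonda}
There is $c_1=c_1(A)$ such that every extension $L/K$ of degree $n$ without intermediate fields satisfies
$$
\rk A(L)\le c_1\cdot n\cdot\frac{b_L+n}{m_L+n}.
$$
For an arbitrary finite extension the same bound holds for $r_L$. In particular, if $0<\epsilon\le1$ and $m_L\ge\epsilon b_L$, then the rank in question is at most $(c_1/\epsilon)\cdot[L:K]$.
\end{corollary}
\begin{proof}
We have $g_L\ll_A b_L+n$. By Theorem \ref{ThmMain} and \eqref{EqOS},
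$$
(m_L+n)\,r_L=(m_L-cn)\,r_L+(c+1)\,n\,r_L\ll_A n\,(b_L+n).
$$
The bound for $\rk A(L)$ follows from \eqref{EqOldNew}, since $m_L\le b_L$.
\end{proof}

Because $k$ is countable, the branch divisors of degree $b$ with $m_L<\epsilon b$ lie on countably many subvarieties of dimension less than $\epsilon b$. This is the statement made in the introduction.

For large discriminants the constant becomes uniform in $A$. Indeed, if $m_L\ge\epsilon b_L$ and $b_L/n\to\infty$, then $g_L\sim b_L/2$, and Theorem \ref{ThmMain} gives
$$
r_L\le\left(\frac{\dim A}{\epsilon}+o(1)\right)[L:K].
$$

The last assertion of Theorem \ref{ThmMain} reduces a much wider range of $m_L$ to the case of constant abelian varieties.

\begin{corollary}\label{CoroReduction}
Let $t\notin B(k)$. Suppose that $\rank\Hom(\Jac C,\Acal_t)\le c'd$ for every connected curve $C$ with a map of degree $d\ge 1$ to $\Pro^1$. Then $r_L\le c'[L:K]$ whenever $m_L\ge c[L:K]$, regardless of $b_L$.
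\end{corollary}
\begin{proof}
The fibres $\Acal_t$ with $t\notin B(k)$ are conjugate under $\mathrm{Aut}(\C/k)$, so the hypothesis holds for all of them. Apply it to each component of the curve given by Theorem \ref{ThmMain}, and add.
\end{proof}

For an elliptic curve and $d=2$, the hypothesis is the question about hyperelliptic Jacobians raised in \cite[\S4]{Pasten}.

Two examples show that Theorem \ref{ThmMain} is sharp. In both, $B=\Pro^1$ and $A$ is the Jacobian of a curve $C/k$ of genus $g\ge2$ with $\End A=\Z$. Thus $\kappa=1/g$ and $\rk A(K)=0$.

First, let $C$ be hyperelliptic, and pull back its double cover of $\Pro^1$ by a rational function of degree $e$ that is generic over $k$. Then $n=2$, $r_L\ge1$ and $g_L=(g+1)e-1$. Also $m_L=2e+1$, since the branch divisor determines the rational function up to finitely many choices. As $e\to\infty$ we get
$$
\frac{m_L-cn}{\kappa\, n\, g_L}\longrightarrow\frac{g}{g+1}.
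$$
So $\kappa$ cannot be replaced by $\theta\kappa$ for any absolute constant $\theta<1$.

Second, let $\Ncal$ be a line bundle on $C$ of degree $n=2g+1$, defined over $k$. Let $X\subseteq C\times\Pro^1$ be a member of $|\Ncal\boxtimes\Ocal(e)|$ that is generic over $k$. It is simply branched over $\Pro^1$, so $L/K$ has no intermediate fields and $r_L\ge1$. Adjunction gives $g_L=3ge-2g$, and de Franchis' finiteness theorem gives $m_L=(g+2)(e+1)-1$. The same ratio now tends to $(g+2)/(6g+3)>1/6$. So the factor $n$ in the theorem cannot be replaced by a function that is $o(n)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting over $\Q(t)$}\label{SecCount}

We now take $B=\Pro^1$ and $k=\overline\Q$, with $A$ defined over $\Q(t)$. Ranks in families ordered by the size of their coefficients have been studied for elliptic surfaces. Cowan \cite{Cowan} conjectured that almost all have rank zero, and Kloosterman \cite{KloAv} proved a statement of this kind. Here we bound the exponent in the number of members of large rank.

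We use the following theorem of Broberg \cite{Broberg}, in the form given in \cite[\S2]{ELV}. \emph{Let $V\subseteq\Pro^M_\Q$ be irreducible, of dimension $d\ge1$ and degree $D$. Its rational points of height at most $H$ lie on $O(H^{(d+2)/D^{1/d}})$ divisors of $V$, defined over $\Q$ and of degree $O(1)$. The implied constants depend only on $M$ and $D$.}

\begin{theorem}\label{ThmCount}
Let $A$ be an abelian variety over $\Q(t)$. There is a number $c_2=c_2(A)$ with the following property.

Let $U\subseteq\mathbb{A}^N_\Q$ be locally closed. Let $X_u\to\Pro^1$, for $u\in U$, be an algebraic family of smooth geometrically connected covers, defined over $\Q$, of degree $n\ge2$ and with branch divisor of degree $b$. Assume that no extension $\C(X_u)/\C(t)$ has intermediate fields, and that the fibres of the map sending $u$ to the branch divisor have dimension at most $\nu$. Then for $0<\epsilon\le1$ and $H\ge 1$,
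$$
\#\left\{u\in U(\Q)\cap\Z^N:\ \|u\|_\infty\le H,\ \ \rank A(\Q(X_u))>\frac{c_2\,n}{\epsilon}\right\}\ll H^{\epsilon b+\nu}.
$$
The implied constant depends on $A$, $\epsilon$ and the family.
\end{theorem}
\begin{proof}
Put $c_2=c_1+\rank A(\Q(t))$ and $L_u=\C(X_u)$. The points $u$ with $L_u\subseteq K'$ have only finitely many possible branch divisors, so they contribute $O(H^\nu)$. We discard them. All constant points of $A(\overline K)$ are defined over $K'$, and now $L_u\cap K'=K$. So the constant points in $A(\Q(X_u))$ belong to $A(\Q(t))$. It therefore suffices to count the $u$ with
$$
\rk A(\Q(X_u))\ge R,\qquad\mbox{where } R=\lfloor c_1n/\epsilon\rfloor+1 .
$$
We call such points \emph{exceptional}.

Let $T\subseteq U$ be a geometrically irreducible subvariety defined over $\Q$, with smooth locus $T^{sm}$. Call $T$ \emph{special} if $\rk A(L_u)\ge R$ for all $u\in T^{sm}(\C)$. If $u$ is generic in $T$ over $\overline\Q$, then $m_{L_u}\ge\dim T-\nu$. By Corollary \ref{CoroHonda}, a special subvariety has dimension at most $\delta$, where $\delta$ is the largest integer less than $\epsilon b+\nu$. We will prove the bound $O(H^{\delta+\eta})$ for every $\eta>0$.

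\emph{The local system.} Let $\mathbb V$ be the local system with fibres $H_1(\Acal_t,\Q)$ on the part of $X_u$ above $B^\circ$, and let $\iota$ be the inclusion of that part in $X_u$. The group $H^1(X_u,\iota_*\mathbb V)$ carries a polarizable Hodge structure of weight zero \cite{Zucker}. It is the middle piece of the Leray filtration on $H^2(-,\Q(1))$ of a smooth projective model over $X_u$ of the dual abelian variety. By the Lefschetz $(1,1)$ theorem and the Shioda--Tate formula \cite{Kahn}, its space of Hodge classes is $A(L_u)\otimes\Q$ modulo constant points.

Split $U$ into finitely many smooth irreducible pieces over which these models and filtrations vary in families, and discard the pieces without rational points. We may then assume that $U$ is smooth and geometrically irreducible, and that the above groups form a polarizable variation of Hodge structure with an integral lattice $\Hcal$. For a fixed prime $\ell$, we may also assume that $\Hcal_\ell=\Hcal\otimes\Z_\ell$ is a lisse sheaf on $U$ over $\Q$. When $u\in U(\Q)$, the class of a point of $A(\Q(X_u))$ is Galois invariant.

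\emph{The induction.} We prove the following by induction on $d$. For all $D$ and all $\eta>0$, an irreducible closed $\Q$-subvariety $T\subseteq U$ of dimension $d$ and degree at most $D$ contains $O(H^{\delta+\eta})$ exceptional integer points of norm at most $H$, uniformly in $T$.

The case $d=0$ is clear. The rational singular points of $T$ lie on boundedly many subvarieties of lower dimension and bounded degree. The same is true of all its rational points if $T$ is not geometrically irreducible \cite[\S2]{ELV}. So we may assume that $T$ is geometrically irreducible, and count only points of $T^{sm}$. If $T$ is special, the trivial bound $D(2H+1)^d$ suffices. Assume from now on that it is not.

On $T^{sm}$ write $\Hcal\otimes\Q=F\oplus F'$, where $F$ consists of the vectors with finite monodromy orbit and $F'$ is its unique complement stable under monodromy. This uses Deligne's semisimplicity theorem. By the theorem of the fixed part, $F$ becomes a constant Hodge structure on a finite \'etale cover of $T^{sm}$; see \cite[\S4]{Deligne} for both results. The spaces $F_\ell=F\otimes\Q_\ell$ and $F'_\ell=F'\otimes\Q_\ell$ are canonically determined by the geometric monodromy. So they are stable under the arithmetic fundamental group.

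Let $u\in T^{sm}(\Q)$ be exceptional. If the classes of all points of $A(\Q(X_u))$ were in $F$, they would remain Hodge classes along $T^{sm}$, and $T$ would be special. Hence one of them has non-zero projection to $F'$. Rescaling this projection, we obtain a Galois invariant vector in the fibre of $F'_\ell$ at $u$ that is \emph{primitive}, in the sense that it lies in $\Hcal_\ell\smallsetminus\ell\Hcal_\ell$.

Fix an integer $E$ with $(d+2)/E^{1/d}\le\eta/2$. The primitive vectors of $F'_\ell$ form a compact set, and each has an infinite orbit. So there is an integer $a$ such that each of them has an orbit of at least $E$ elements modulo $\ell^a$. The subvarieties of degree at most $D$ form a bounded family. By generic topological triviality \cite{Verdier}, the images of the groups $\pi_1(T^{sm}(\C))$ in $\pi_1(U(\C))$ fall into finitely many conjugacy classes. We can therefore choose $a$ independently of $T$.

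Let $U_a\to U$ be the finite \'etale cover representing $\Hcal_\ell/\ell^a$. We have shown that every exceptional point of $T^{sm}$ lifts to a rational point on a component $T'$ of the preimage of $T^{sm}$ that has degree at least $E$ over $T^{sm}$.

Normalize the projective closure of $U$ in $U_a$, and embed the result in a projective space by the pull-back of $\Ocal(q)$, for a suitable $q$ independent of $T$. The lifted points have height $O(H^q)$. The number of components $T'$ and the degrees of their closures are bounded independently of $T$, and these degrees are at least $q^dE$. By Broberg's theorem, the lifted points lie on
$$
O\bigl(H^{q(d+2)/(qE^{1/d})}\bigr)=O(H^{\eta/2})
$$
subvarieties of dimension less than $d$ and bounded degree. Their images in $U$ also have bounded degree. Applying the induction hypothesis to these images, with $\eta/2$ in place of $\eta$, completes the proof.
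\end{proof}

For quadratic twists by squarefree polynomials of even degree $b$ we have $\nu=1$. So among the $\asymp H^{b+1}$ such twists of $A$ with coefficients bounded by $H$, only $O(H^{\epsilon b+1})$ have rank greater than $2c_2/\epsilon$.

For $n\ge3$ and $e\ge1$, let $U$ be the dense open set of polynomials of bidegree $(e,n)$ that define a smooth curve $X\subseteq\Pro^1\times\Pro^1$, simply branched over the first factor. The monodromy group is $S_n$, and $b=2e(n-1)$. A branch divisor determines finitely many covers. Given the cover, the polynomial is determined up to a scalar by the second projection $X\to\Pro^1$. The first-order deformations of this map form the space $H^0(X,\Ocal(0,2))$, which has dimension $3$ because $H^1(\Pro^1\times\Pro^1,\Ocal(-e,2-n))=0$. Thus we may take $\nu=4$, which gives the estimate stated in the introduction.

We close with a comment on what remains. The restriction to new points in Corollary \ref{CoroHonda} cannot be dropped without settling boundedness of ranks in each fixed degree. Indeed, any extension of degree $n$ has a quadratic extension $L$ with $m_L\ge b_L/2n$, obtained by adding many generic branch points. For new points, Theorem \ref{ThmMain} shows that a sequence of extensions with $r_L/[L:K]\to\infty$ must satisfy $m_L/b_L\to0$. Extensions with so few moduli, and above all the rigid ones, are out of reach of the deformation argument used here.

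%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}. Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem{Bost} J.-B. Bost, \emph{Germs of analytic varieties in algebraic varieties: canonical metrics and arithmetic algebraization theorems}. Geometric aspects of Dwork theory, Vol. I, de Gruyter, 2004, 371--418.

\bibitem{Broberg} N. Broberg, \emph{A note on a paper by R. Heath-Brown: ``The density of rational points on curves and surfaces''}. J. Reine Angew. Math. 571 (2004), 159--178.

\bibitem{Cowan} A. Cowan, \emph{Conjecture: 100\% of elliptic surfaces over $\Q$ have rank zero}. arXiv:2009.08622.

\bibitem{Cox} D. Cox, \emph{The Noether--Lefschetz locus of regular elliptic surfaces with section and $p_g\ge2$}. Amer. J. Math. 112 (1990), 289--329.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge, II}. Publ. Math. IH\'ES 40 (1971), 5--57.

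\bibitem{ELV} J. Ellenberg, B. Lawrence, A. Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}. Int. Math. Res. Not. (2023). arXiv:2109.01043.

\bibitem{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}. Ergeb. Math. Grenzgeb. (3) 22, Springer, 1990.

\bibitem{GriffithsIII} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}. Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem{GriffithsAbel} P. Griffiths, \emph{Variations on a theorem of Abel}. Invent. Math. 35 (1976), 321--390.

\bibitem{Honda} T. Honda, \emph{Isogenies, rational points and section points of group varieties}. Japan. J. Math. 30 (1960), 84--101.

\bibitem{JLR} E. Jovanovic, B. Lehmann, E. Riedl, \emph{Optimal bounds in bend-and-break}. Preprint (2025).

\bibitem{Kahn} B. Kahn, \emph{D\'emonstration g\'eom\'etrique du th\'eor\`eme de Lang--N\'eron et formules de Shioda--Tate}. Motives and algebraic cycles, Fields Inst. Commun. 56, Amer. Math. Soc., 2009, 149--155.

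\bibitem{KloNL} R. Kloosterman, \emph{Higher Noether--Lefschetz loci of elliptic surfaces}. J. Differential Geom. 76 (2007), 293--316.

\bibitem{KloAv} R. Kloosterman, \emph{The average Mordell--Weil rank of elliptic surfaces over number fields}. arXiv:2204.12102.

\bibitem{MiMo} Y. Miyaoka, S. Mori, \emph{A numerical criterion for uniruledness}. Ann. of Math. (2) 124 (1986), 65--69.

\bibitem{Mori} S. Mori, \emph{Projective manifolds with ample tangent bundles}. Ann. of Math. (2) 110 (1979), 593--606.

\bibitem{Mumford} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}. J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{Pasten} H. Pasten, \emph{Bounded ranks and Diophantine error terms}. Math. Res. Lett. 26 (2019), 1559--1570.

\bibitem{Pirola} G. P. Pirola, \emph{Curves on generic Kummer varieties}. Duke Math. J. 59 (1989), 701--708.

\bibitem{Rado} R. Rado, \emph{A theorem on independence relations}. Quart. J. Math. 13 (1942), 83--89.

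\bibitem{Raynaud} M. Raynaud, \emph{Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes}. S\'eminaire Bourbaki 1964/65, Exp. 286.

\bibitem{ShTa} I. Shafarevich, J. Tate, \emph{The rank of elliptic curves}. Dokl. Akad. Nauk SSSR 175 (1967), 770--773.

\bibitem{Verdier} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}. Invent. Math. 36 (1976), 295--312.

\bibitem{Voisin} C. Voisin, \emph{Chow rings and gonality of general abelian varieties}. Ann. H. Lebesgue 1 (2018), 313--332.

\bibitem{Zucker} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}. Ann. of Math. (2) 109 (1979), 415--476.

\end{thebibliography}
\end{document}
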